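# Finite vertex-primitive digraphs are at most 2-arc-transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite vertex-primitive $s$-arc-transitive digraph that is not a directed cycle has $s\le 2$. This answers a question of Giudici and Xia with the best possible bound. The new cases are the unitary groups, the orthogonal groups and four sporadic groups.

## 1. Introduction

Until Section 5, a *digraph* is a finite set with a nonempty irreflexive antisymmetric relation $\to$. It is *$s$-arc-transitive* if its automorphism group is transitive on the sequences $v_0\to\dots\to v_s$.

Weiss [We] proved that $s\le7$ for finite graphs of valency at least 3. For digraphs there is no such bound: Praeger [P] and Möller, Potočnik and Seifter [MPS] constructed sharply $s$-arc-transitive digraphs for every $s$. Their finite examples map onto directed cycles and are imprimitive.

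The problem of what primitivity allows goes back to Praeger. The first primitive examples with $s=2$ were found in [GLX1]. Giudici and Xia [GX] asked whether $s$ is bounded for vertex-primitive digraphs other than directed cycles, and the bound 2 was conjectured (see [CGP2]). The best previous results are as follows.

* It suffices to prove the bound for almost simple primitive groups [GX, Corollary 1.6].
* The bound $s\le2$ holds when the socle is linear [GLX2], symplectic [CGP2], alternating [PWY, CC+], or exceptional of Lie type [CGP1, YC, CY].
* It holds for sporadic socles other than $Co_1$, $Fi_{24}'$, $\mathbb B$ and $\mathbb M$ [YFX], and for Cayley digraphs [LSWX].

No absolute bound was known. We settle all the remaining socles.

**Theorem 1.** *An almost simple group with socle $PSU_n(q)$ $(n\ge3)$, $P\Omega^\epsilon_n(q)$ $(n\ge7)$, $Co_1$, $Fi_{24}'$, $\mathbb B$ or $\mathbb M$ is not a vertex-primitive, 3-arc-transitive group of automorphisms of any digraph.*

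Together with the results just listed and the classification of finite simple groups, this proves the conjecture.

**Theorem 2.** *A finite vertex-primitive $s$-arc-transitive digraph that is not a directed cycle has $s\le2$.*

We start from the factorisation method of [GX, GLX2] and from the fact, also used in [YC], that the cube of the valency divides the order of a vertex stabiliser. The main new tool is that a classical group has no proper subgroup whose index satisfies such a cube condition (Lemma 6). Geometric arguments handle the cases where counting fails. No new machine computation is used. Section 5 also answers the problem on polynomial growth posed in [MPS].

## 2. Tools

We write $n_r$ for the $r$-part of $n$, and $\pi(Y)$ for the set of primes dividing $|Y|$. A *ppd* is a Zsigmondy primitive prime divisor. We use Dickson's list of subgroups of $L_2(Q)$. We also use Scott's lemma: a subdirect subgroup of $T^t$, with $T$ nonabelian simple, is a product of full diagonal subgroups. Finally, for $Q=p^F$,
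$$r\mid Q^e-1\ \Longrightarrow\ (Q^e-1)_r\ge rF_r. \tag{1}$$

We quote five results.

**(R1)** [YFX] A vertex-primitive 2-arc-transitive digraph of valency at least 2 has at least $30758154560$ vertices. We call a case *small* if this excludes it.

**(R2)** [GLX2, Lemmas 2.3, 2.5] In a factorisation of $\mathrm S_t$ or $\mathrm A_t$ (other than $\mathrm A_2$), one factor is transitive. If $t\ge7$ and the factors have the same nonabelian composition factors, then both contain $\mathrm A_t$.

In (R3) and (R4), $Y=Y_1Y_2$ is almost simple with socle $T$, and neither $Y_i$ contains $T$.

**(R3)** [GLX2, Proposition 3.3] If $Y_1\cong Y_2$, then $Y_1$ is almost simple with socle $S$, where $(T,S)$ is $(\mathrm A_6,\mathrm A_5)$, $(M_{12},M_{11})$, $(Sp_4(Q),Sp_2(Q^2))$ with $Q\ge4$ even, or $(P\Omega_8^+(Q),\Omega_7(Q))$.

**(R4)** [BP, Theorem 1.1] If $\pi(Y_i\cap T)=\pi(T)$ for $i=1,2$, then $T$ is as in (R3). If $T$ is $Sp_4(Q)$ or $P\Omega_8^+(Q)$ with $Q>2$, then each $Y_i\cap T$ has socle isomorphic to $S$.

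**(R5)** [LPS, Corollary 5] Let $T$ be a simple classical group not isomorphic to any $L_2(Q)$, and let $S<T$ with $\pi(S)=\pi(T)$. Then $T$ appears below, and $|T:S|$ is a multiple of a number shown with it.

* $PSp_{2k}(Q)$ or $\Omega_{2k+1}(Q)$, with $k$ even: $Q^k(Q^k-1)/2$.
* $P\Omega^+_{2k}(Q)$, with $k\ge4$ even: $Q^{k-1}(Q^k-1)/(2,Q-1)$.
* $L_4(2)$: 8; $L_6(2)$: 63; $U_3(3)$: 36; $U_3(5)$: 50; $U_4(2)$: 27, 36; $U_4(3)$: 162; $U_5(2)$ and $U_6(2)$: 20736; $PSp_4(7)$: 54880; $Sp_6(2)$: 36; $\Omega_8^+(2)$: 120, 135.

### The setting

Suppose that $G$ is a counterexample to Theorem 1, with socle $L$, acting on a digraph of valency $d\ge2$. By [GX, Corollary 2.11], $L$ is 2-arc-transitive. Fix a 3-arc $u\to v\to w\to z$ and $g\in L$ with $(u,v)^g=(v,w)$. Put
$$H=L_v,\qquad A=L_{uv},\qquad B=L_{vw}=A^g.$$
Transitivity gives
$$H=AB,\qquad |H:A|=|A:A\cap B|=d,\qquad d^3\mid |G_v|,$$
$$G_v=G_{uv}G_{vw}=HG_{uv},\qquad G_{vw}=G_{uvw}G_{vwz}.$$
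In particular $d^2\mid|H|$ and $\pi(A)=\pi(H)$. Reversing all arcs interchanges the roles of $A$ and $B$.

**Lemma 3.**

(a) *If $A$ fixes $\alpha$ and $B$ fixes $\beta$, then all pairs $(\alpha^h,\beta)$ with $h\in H$ lie in one $H$-orbit. In particular, if $\beta\in\alpha^H$ then $H$ fixes $\alpha$.*

(b) *If $N$ is subnormal in $H$, then $|N:N\cap A|$ divides $d$.*

(c) *$\langle H,g\rangle=L$. If $1\ne N\trianglelefteq H$, then $H$ does not normalise $N^g$.*

(d) *$O_r(A)$ is not a nontrivial normal subgroup of $H$.*

(e) *Let $R=O_r(H)$ and $P\le A$. If $H=AR$, then $A\cap R$ is not a nontrivial maximal $P$-invariant subgroup of $R$.*

*Proof.* Part (a) holds for any factorisation, and (b) follows by induction along a subnormal series.

(c) The group $\langle L_u,L_v\rangle$ is normalised by the distinct maximal subgroups $G_u=L_uG_{uv}$ and $G_v=L_vG_{uv}$. It therefore equals $L$, and both claims follow.

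(d) Otherwise $N=O_r(A)$ is normal in $G_v=HG_{uv}$, so $N_L(N)=H$. Put $R_u=O_r(L_u)$. Then $N_{R_u}(N)=R_u\cap H\le N$, so $N$ is self-normalising in the $r$-group $R_uN$. Hence $R_u\le N\le O_r(H)$, and $R_u=O_r(H)$, contrary to (c).

(e) Otherwise $N_R(A\cap R)=R$, so $O_r(A)=A\cap R$ is normal in $H$. ∎

**Lemma 4.** *Let $P\le A$ be a nilpotent Hall subgroup of $H$.*

(a) *$|N_L(P):N_H(P)|\ge5$.*

(b) *Suppose that $P$ is a Sylow $\ell$-subgroup. Put $d_0=|N_H(P):N_A(P)|$, and let $\nu$ count Sylow $\ell$-subgroups. Then $d_0\equiv d \pmod\ell$, $d_0^3$ divides $|N_{G_v}(P)|$, and $\nu(H)(d_0/d)^3=\nu(A)^3/\nu(H)^2$ is an integer.*

*Proof.* Consider the subdigraph on the fixed vertices of $P$. By the conjugacy theorems of Sylow and Wielandt, $N_L(P)$ is transitive on its vertices and arcs, and $N_G(P)$ is transitive on its 3-arcs. In (b) its valency is $d_0$, and the stated integer is $\nu(L_\gamma)$ for a fixed 3-arc $\gamma$.

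This subdigraph contains a directed cycle, so for (a) it suffices to exclude cycles of length 3 and 4. A directed triangle would make every 3-arc closed, giving $d=1$. A directed 4-cycle would give $\mathrm{out}(v_2)=\mathrm{in}(v_0)$ for every 2-arc $v_0\to v_1\to v_2$. Distinct vertices would then have the same out-neighbourhood, contradicting primitivity. ∎

The next lemma extends [GLX2, Corollary 3.4], where $G_v$ itself is assumed almost simple.

**Lemma 5.** *$H$ is not almost simple.*

*Proof.* Otherwise, by Lemma 3(c), the socles $T$ of $H$ and $S$ of $B$ are as in (R3). Write $Q=p^F$. In the four cases let $\ell$ be, respectively, 5, 11, a ppd of $p^{4F}-1$, and a ppd of $p^{3F}-1$ or $p^{6F}-1$. Then $\ell\nmid d$, and $d>|\mathrm{Out}(S)|$.

Hence $J_1=S\cap L_u$ and $J_2=S\cap L_z$ are proper subgroups of $S$ containing Sylow $\ell$-subgroups. They are normalised by $G_{uvw}$ and $G_{vwz}$ respectively.

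In the first three cases each $J_i$ lies in a unique maximal subgroup of $S$, and these two maximal subgroups are conjugate. This contradicts $G_{vw}=G_{uvw}G_{vwz}$.

In the last case let $r$ be a ppd of $p^{4F}-1$. Then $d_r=|S|_r=|B|_r$, so $r\nmid|J_i|$. The normaliser in $\mathrm{Aut}(S)$ of a Sylow $\ell$-subgroup has order dividing $6F(Q^3\pm1)$, which is prime to $r$. By the Frattini argument, $G_{uvw}$ and $G_{vwz}$ both induce $r'$-groups on $S$. This contradicts the same factorisation. ∎

**Lemma 6.** *Let $Q=p^F$.*

(a) *Suppose that $Q\ge4$ and that $S<L_2(Q)$ has index $i>1$ with $i^3\mid 4F|SL_2(Q)|^2$. Then $(Q,i)=(7,8)$ or $(9,6)$.*

(b) *Let $I$ be $GL_m(Q)$, $GU_m(Q)$, $Sp_m(Q)$ or $O^\epsilon_m(Q)$, with exactly one nonabelian composition factor $T$. If $S<T$ has index $i>1$, then $i^3\nmid 2F|I|$.*

*Proof.* (a) We go through Dickson's list.

* If $S$ lies in a Borel subgroup, then $Q+1\mid i$, which forces $Q+1\mid16F$. So $Q=7$ and $i=8$.
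* If $S$ lies in the normaliser of a torus, then $Q(Q\pm1)/2$ divides $i$. The condition fails at $p$ for odd $Q$, and would force $Q\pm1\mid F$ for even $Q$.
* If $S$ lies in a proper subfield subgroup, the condition fails at a ppd of $p^{2F}-1$. For $Q=8$ use the previous case.
* Otherwise $Q$ is odd and $S$ is $\mathrm A_4$, $\mathrm S_4$ or $\mathrm A_5$. Then either $Q\mid i$, which fails at $p$, or $(Q,i)=(9,6)$.

(b) Suppose that $T$ has type $L_2$. Then $2F|I|$ divides the corresponding number in (a). It is not divisible by $8^3$ when $T=L_2(7)$, nor by $6^3$ when $T=L_2(9)$.

For all other $T$, the number $2|I|/|T|$ divides $|T|$, and $F_r<|T|_r$ for $r\in\pi(T)$ by (1). So $i^3\mid2F|I|$ implies $\pi(S)=\pi(T)$, and (R5) applies. For the eleven individual groups, in the order listed, divisibility fails at $2,7,3,5,3,3,2,2,7,3,5$.

For the infinite families, take an odd prime $r$ modulo which $Q$ has order $k$, or $r=7$ if $(Q,k)=(2,6)$. Put $x=(Q^k-1)_r$. Then $i_r\ge x$, $|I|_r=x^2$ and $F_r<x$, so divisibility fails. If there is no such $r$, then $k=2$ and $Q=p$ is odd, and it fails at $p$. ∎

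**Lemma 7.** *Let $N=K_1\cdots K_t\le H$ be a normal subgroup of $G_v$ that is a central product of quasisimple groups, with $K_j/Z(K_j)\cong T$. Suppose that $G_v$ induces on the $K_j$ a transitive group containing $\mathrm A_t$, and that the kernel is soluble modulo $N$. Then one of the following holds:*

(i) *$|T:S|^{3t}$ divides $|G_v|$ for some $S<T$;*

(ii) *$t\ge2$ and $|T|^{3t}$ divides $|G_v|^2$.*

*Consequently, if $T$ and $I$ are as in Lemma 6(b), then $|G_v|\nmid 2F|I|^t\,t!$.*

*Proof.* By (R2) we may assume that $G_{uv}$ is transitive on the $K_j$. The projections of $A\cap N$ to the factors $T$ then have a common index $i$, and $i^t\mid d$. If $i>1$, we have (i). If $i=1$, Scott's lemma gives either $|T|^t\mid d^2$ with $t\ge2$, hence (ii), or $N\le A$.

Suppose that $N\le A$. The components of $N^g$ are permuted transitively by $G_{vw}$. Since $|T|^t\nmid t!$, they all lie in the kernel of the action on the $K_j$. Thus $N^g=N$, contrary to Lemma 3(c).

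Now let $|G_v|$ divide $2F|I|^tt!$. As $(t!)_r<r^t$, condition (i) gives $|T:S|^3\mid2F|I|$, contrary to Lemma 6. Choose an odd $r\in\pi(T)$ with $|I|_r=|T|_r$. Then $|T|_r^t\ge(rF_r)^t>(F\,t!)_r^2$ for $t\ge2$, so (ii) fails too. ∎

**Lemma 8.** *Let $T$ be a nonabelian simple chief factor of $H$ such that*
$$|G_v|_r<|T|_r^3\quad\text{for all }r\in\pi(T). \tag{2}$$
*Then $A$ or $B$ covers $T$, or they induce on $T$ a factorisation as in (R4). In the latter case $5\mid d$ if $T$ is $Sp_4(4)$, $\Omega_8^+(2)$ or $P\Omega_8^+(3)$.*

*Proof.* Write $T=N/N_0$. By Lemma 3(b) and (2), the images of $A\cap N$ and $B\cap N$ in $T$ have order divisible by every prime in $\pi(T)$. If $A$ induces all inner automorphisms of $T$, the first image is normal in $T$, so it equals $T$. The same holds for $B$. Now apply (R4) and (R5). ∎

## 3. Unitary and orthogonal groups

Let $q=p^f$, let $V$ be the natural module, and let $X=SU(V)$ or $\Omega(V)$. When working in $V$ we replace $H,A,B,g$ by preimages in $X$.

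If $G$ contains no triality, Aschbacher's theorem and Lemma 5 place $H$ in one of the classes $\mathcal C_1,\dots,\mathcal C_7$, whose structure is given in [KL, Chapter 4]. If $G$ contains a triality, then by [K] and Lemma 5 there are three possibilities: $H$ stabilises a totally singular 2-space, it has type $O_2^\pm(q)\wr\mathrm S_4$ or $O_4^+(q)\wr \mathrm S_2$, or it is one of the groups in §3.6.

We identify vertices with the geometric structures they stabilise. If $U$ is the structure at $v$, then $U'$ and $U''$ denote those at $u$ and $w$. Thus $(U',U)^g=(U,U'')$. Let $I_v$ be the stabiliser of $U$ in the full isometry group. Then
$$|G_v|\ \text{ divides }\ \begin{cases}2f|I_v|/(q+1)&\text{(unitary),}\\ f|I_v|&\text{(orthogonal),}\end{cases} \tag{3}$$
with an extra factor 3 if $G$ contains a triality.

### 3.1 Subspace stabilisers

Here $H=X_U$. This covers $\mathcal C_1$ and the $\mathcal C_2$ type $O_{n/2}(q)^2$. No element of $X$ interchanges $U$ and $U'$, because $\to$ is antisymmetric.

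**$U$ totally singular.** The group $H$ induces at least $SL(U)$. Now $A$ fixes $U\cap U'$ and $U\cap U'^\perp$, while $B$ fixes $U\cap U''$ and $U\cap U''^\perp$, which have the same respective dimensions. By Lemma 3(a), $U\cap U'=0$ and $U\cap U'^\perp$ is $0$ or $U$. So $U$ and $U'$ are opposite, or span a totally singular subspace. In both cases an element of $X$ interchanges them, a contradiction.

**$U$ a nonsingular 1-space, $V$ orthogonal.** By Witt's lemma an isometry interchanges $U$ and $U'$. The space $(U+U')^\perp$ contains a nondegenerate plane. Multiplying by a suitable isometry of that plane moves the interchanging element into $X$, a contradiction.

**Other nondegenerate $U$.** Put $W=U^\perp$, with $\dim U\le\dim W$. Then $H$ induces the full isometry group on each of $U$ and $W$. The subspaces $W\cap W'$ and $W\cap W''$ are isometric, so Witt's lemma and Lemma 3(a) give $W\cap W'=0$. Likewise $U\cap U'=0$. Hence $U$ and $W$ are non-isometric orthogonal spaces of the same dimension $m\ge4$.

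Take $W$ of minus type if $m$ is even. Put $e=2\lfloor m/2\rfloor$, and let $r$ be a ppd of $p^{ef}-1$. If $(m,q)=(6,2)$, take instead $W$ of plus type and $r=7$. Since $|G_v|_r\le|\Omega(W)|_r^2$, there is an element $x\in A\cap\Omega(W)$ of order $r$.

As $V=U\oplus U'$, the $e$-space $[V,x]$ lies in $U'\cap W$. But $U'\ne W$, so $m$ is odd and $U'\cap W$ is a hyperplane of $W$ of minus type. The same holds for $U''\cap W$. This contradicts Lemma 3(a).

### 3.2 Cases settled by counting

Lemma 7 and (3) exclude the following types:

* $\mathcal C_2$ of type $GL_{n/2}.2$;
* $\mathcal C_2$ of type $I\wr\mathrm S_t$, where $I$ has exactly one nonabelian composition factor;
* $\mathcal C_3$, except for the types $GU_1(q^n)$ and $O_4^+(Q)$;
* $\mathcal C_7$, when $G_v$ is transitive on the tensor factors.

In type $GU_1(q^n)$, let $r$ be a ppd of $p^{2nf}-1$. Then $H$ has a unique subgroup of order $r$. It lies in $A$, so $g$ normalises it, contrary to Lemma 3(c).

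Consider type $O_4^+(Q)$, either in $\mathcal C_3$ or in $\mathcal C_5$ for $L=U_4(Q)$. Here $|G_v|$ divides $4F|SL_2(Q)|^2$. The cases $Q=3,7,9$ are small. Otherwise Lemma 6(a) puts both components of $H$ in $A$, so $g$ normalises $H^\infty$, a contradiction.

By Lemma 5, the only other $\mathcal C_5$ types are $O_3(3)$, which is small, and $GU_3(2)$, which is treated in §3.5.

### 3.3 The remaining orthogonal decompositions

Let $H$ stabilise $\mathcal D=\{V_1,\dots,V_t\}$, where the $V_j$ are isometric of dimension $m$ and have isometry group $I$. If $I$ is $GU_2(2)$, $O_2^+(2)$, $O_2^+(3)$, $O_3(3)$ or $O_4^+(2)$, then $G_v$ is not maximal, since it preserves a finer decomposition or a subspace. There remain
$$I=GU_1(q),\ O_1(p),\ O_2^\epsilon(q)\ \ (q-\epsilon\ge3),\ GU_2(3),\ GU_3(2),\ O_4^+(q)\ \ (q\ge3).$$
Let $\bar A$ and $\bar B$ be the groups induced on $\mathcal D$. Their product is $\mathrm A_t$ or $\mathrm S_t$, and $A$ induces a copy of $\bar B$ on $\mathcal D'$. If $I$ is soluble and $t\ge7$, both contain $\mathrm A_t$ by (R2).

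**Lemma 9.**

(a) *The bipartite graph joining non-perpendicular members of $\mathcal D$ and $\mathcal D'$ is connected.*

(b) *$A$ does not contain, for every $j$, a group $R_j$ of order greater than 2 that centralises $V_j^\perp$, has no trivial composition factor on $V_j$, and fixes no proper nonzero nondegenerate subspace of $V_j$.*

*Proof.* (a) In each connected component, the members of $\mathcal D$ and those of $\mathcal D'$ span the same space, so they are equally numerous. Applying $g$, we see that $A$ and $B$ fix partitions of $\mathcal D$ of the same shape. By Lemma 3(a) these partitions are trivial. They are not partitions into singletons, since $\mathcal D\ne\mathcal D'$.

(b) Suppose that $x\in R_j$ moves a member of $\mathcal D'$. As $\dim[V,x]\le m$, it swaps two members, $x^2=1$ and $[V,x]=V_j$. Hence $x=-1$ on $V_j$. The other elements generate $R_j$, so $R_j$ fixes every member $Y$ of $\mathcal D'$.

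The $V_j$ have no common composition factor under $\prod R_j$. So $Y$ is the orthogonal sum of the spaces $Y\cap V_j$. These are nondegenerate and invariant, whence $\mathcal D'=\mathcal D$, a contradiction. ∎

**Case 1: $m=1$.** Let $D$ and $D'$ be the diagonal subgroups of $X$ for $\mathcal D$ and $\mathcal D'$. By Lemma 9(a), $D\cap D'=Z(X)=:Z$. So $E=(A\cap D)/Z$ embeds as an abelian normal subgroup of $\bar B$, and $|D/Z|$ divides $d|E|$. For $n\ge7$ we have $E=1$.

In the orthogonal case this gives $2^{n-2}\mid d$, whereas $|G_v|_2\le2^{2n-1}$. This is a contradiction.

In the unitary case, $d^2\mid|L_v|$ gives
$$(q+1)^{n-1}/(n,q+1)\ \text{ divides }\ |E|^2\,n!.$$
This is impossible for $n\ge7$, since $q+1$ is divisible by 4 or by an odd prime. For $n=5,6$ we may assume that $5\mid|\bar B|$, and then $|E|$ divides 5. For $n\le4$ we have $|E|\le n$. What remains is $(n,q)=(5,4)$, or $n=4$ with $q\le7$, or $n=3$ with $q\le11$. All these cases are small.

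**Case 2: $I=O_2^\epsilon(q)$.** Put $k=q-\epsilon$, and note that $t\ge4$. Let $D$ consist of the elements of $X$ that rotate every plane of $\mathcal D$, and define $D'$ likewise. Then $D$ has index $(2,q-1)$ in $C_k^t$, and $H/D\cong2^{t-1}{:}\mathrm S_t$.

If $y\in D\cap D'$, then $y+y^{-1}$ is scalar by Lemma 9(a). So $D\cap D'$ is faithful on $V_1$ and has order dividing $k$. The quotient $E=(A\cap D)/(D\cap D')$ embeds as an abelian normal subgroup of $BD/D$.

*Suppose that an odd prime $r$ divides $k$.* Put $x=k_r$, so $x\ge rf_r$. Then $d_r\ge x^{t-1}/|E|_r$ and $|E|_r\le r^{\lfloor t/r\rfloor}$. For $t\ge5$, (3) gives $r^{2t-3}\le r^{3\lfloor t/r\rfloor}(t!)_r$, which is false.

For $t=4$, the groups $AD/D$ and $BD/D$ cannot both normalise a Sylow 3-subgroup of $H/D$, by Lemma 3(a). So we may assume $|E|_r=1$. Then $x^9\le9f_rx^4$, which is also false.

*Suppose that $k$ is a power of 2.* Then $f\le2$ and $k\ge4f$. For $t\le6$, (3) shows that $d$ is a power of 2. Hence $\bar A$ and $\bar B$ contain $\mathrm A_t$ for all $t\ge5$. For $t=4$ both contain 3-cycles, and we may assume $\bar A\ge\mathrm A_4$.

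Let $E_0$ be the group of elements that negate an even number of the planes $V_j$ and centralise the others. The involutions of $D$ are sign changes. So, by $\mathrm A_t$-invariance, either $A\cap D$ is cyclic or $E_0\le A$.

If $E_0\le A$, then $E_0$ acts nontrivially on $\mathcal D'$. Otherwise some member of $\mathcal D'$ would be a sum of lines from two of the $V_j$, and its $A$-orbit would have at least $\binom t2>t$ members.

For $t\ge5$, a normal 2-subgroup of $A$ acts trivially on $\mathcal D'$, so $A\cap D$ is cyclic. Thus $k^{t-1}/2$ divides $d$, and (3) gives $k^{2t-3}\le f\,2^{2t+2}$. This is false.

For $t=4$ we count Sylow 3-subgroups. We have $\nu(H)=16k^2\ge256$, so Lemma 4(b) gives $\nu(A)>16$. If $A\cap D$ were cyclic, then $\nu(A)\le\nu(H/D)=16$. Hence $E_0\le A$, and $E_0$ induces the regular four-group on $\mathcal D'$.

Let $M$ be the kernel of $A$ on $\mathcal D'$. Then $[M,E_0]\le\{\pm1\}$, so $C=C_M(E_0)$ has index at most 4 in $M$. Also $C$ is faithful on each plane of $\mathcal D'$. An element of order 3 in $A$ centralises one of these planes, so it centralises $C$. Thus $\nu(A)\le4\cdot4$, a contradiction.

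In the last two cases we may assume that $\bar A$ is transitive.

**Case 3: $I=GU_2(3)$, $GU_3(2)$ or $O_4^+(3)$.** The case $O_4^+(3)\wr\mathrm S_2$ is small, so we omit it. The group $H$ has a normal central product $N=K_1\cdots K_l$ with $K_j=R_j{:}P_j$, as in the table. The bounds come from (3).

| $I$ | $l$ | $R_j$ | $P_j$ | bounds |
|---|---|---|---|---|
| $GU_2(3)$ | $t$ | $Q_8$ | $C_3$ | $d_3<3^{t/2}$, $d_2<4^t$ |
| $GU_3(2)$ | $t$ | $3^{1+2}$ | $Q_8$ | $d_2<8^{t/2}$, $d_3<9^t$ |
| $O_4^+(3)$ | $2t$ | $Q_8$ | $C_3$ | $d_3<3^t$, $d_2<2^{3t-1}$ |

Put $W_j=R_j/Z(R_j)$. By the first bound, the image $C$ of $A\cap N$ in $\prod P_j$ has order greater than $|P_1|^{l/2}$. Hence $C$ is irreducible on some $W_j$, with a kernel different from its kernel on every other $W_i$. Let $\mathcal O$ be the $A$-orbit of $j$.

The image of $A\cap\prod R_i$ in $\bigoplus W_i$ is an $A$-invariant $C$-submodule. So it either contains all the $W_i$ with $i\in\mathcal O$, or projects trivially to all of them.

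In the first case, taking commutators with $A\cap N$ gives $R_i\le A$ for $i\in\mathcal O$. This contradicts Lemma 9(b); for $O_4^+(3)$, note that the proper $R_i$-invariant subspaces are totally singular.

In the second case, $|W_1|^{|\mathcal O|}$ divides $|N:N\cap A|$. This violates the second bound unless $l=2t$ and $|\mathcal O|=t$. But then $\mathcal O$ selects one of the two factors in each summand, and has at least $2^{t-1}$ images under $H$. So $2^{t-1}$ divides $|H:AN|$, and $d_2\ge2^{3t-1}$, again a contradiction.

**Case 4: $I=O_4^+(q)$, $q\ge4$.** Let $N$ be the product of the $2t$ components of $H$, and put $T=L_2(q)$. On these components $A$ has one orbit, or two orbits of length $t$. By Lemma 9(b), no component lies in $A$.

Let $i_j$ be the index of the $j$th projection of $A\cap N$ to $T$. If every $i_j=1$, Scott's lemma gives $|T|^t\mid d$. This contradicts (3) at any prime $r\ge5$ in $\pi(T)$.

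If $i_j>1$, then $i_j^{3t}\mid|G_v|$ gives $i_j^3\mid f|I|$. So $(q,i_j)=(7,8)$ or $(9,6)$ by Lemma 6(a). An orbit with $i_j=1$ still contributes a factor $|T|^{t/2}$ to $d$. Indeed, otherwise $A\cap N$ would project onto $T^t$ there, and would contain those components, since its other projections do not involve $T$.

Hence $d_2\ge2^{9t/2}$ for $q=7$, and $d_3\ge3^{2t}$ for $q=9$. But $|G_v|_2<2^{10t}$ and $|G_v|_3\le3^{5t}$ respectively, a contradiction.

### 3.4 Tensor products

Suppose that $G_v$ preserves each factor of $V=U\otimes W$, where $a=\dim U\le b=\dim W$. This covers $\mathcal C_4$ and the rest of $\mathcal C_7$. In the latter case $U$ and $W$ are similar, $b\ge6$ and $b\equiv2\pmod4$ [KL, §4.7].

If $U$ and $W$ are orthogonal spaces of equal dimension and opposite types, take $W$ of minus type when $b=4$, or when $b=6$ and $3\mid q+1$. Otherwise take it of plus type. Let $K_U,K_W\trianglelefteq H$ be the groups $SU$, $Sp$ or $\Omega$ of the two factors.

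It suffices to find a subgroup $J$ such that
$$J\le A\cap K_W,\qquad J\text{ is absolutely irreducible on }W,\qquad J^g\le K_W. \tag{4}$$
Indeed, $J$ and $J^g$ then both span $1\otimes\mathrm{End}(W)$. So $X=\langle H,g\rangle$ normalises this algebra, which is absurd.

If $W$ is orthogonal, then $A$ and $B$ do not both fix nonsingular 1-spaces of $W$. This follows from Lemma 3(a), since some but not all images of one such 1-space are perpendicular to the other.

**$W$ of type $O_4^-$.** Apply Lemma 3(b) at $p$ and at a ppd of $p^{4f}-1$. Both primes divide $|A\cap K_W|$, where $K_W\cong L_2(q^2)$. So $J=A\cap K_W$ is $K_W$, or $q=3$ and $J\cong\mathrm A_5$. In either case $J$ is absolutely irreducible on $W$ and is not a section of $O(U)$. Thus (4) holds.

**$W$ of type $O_4^+$, with $a=3$.** By maximality $q\ge5$, and $G_v$ interchanges the two components of $K_W$. So do $G_{uv}$ and $G_{vw}$. The two projections of $A\cap K_W$ to $L_2(q)$ therefore have a common index $i$, and $i^6\mid2f|SL_2(q)|^3$.

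By Lemma 6(a), either $i=1$, or $(q,i)=(9,6)$ and $d_3\le9$. Thus the image of $J=(A\cap K_W)^\infty$ in $L_2(q)^2$ is the whole group, a full diagonal subgroup, or $\mathrm A_5\times\mathrm A_5$. By Steinberg's tensor product theorem, $J$ is absolutely irreducible unless it is a diagonal with no field twist. In that event $C_W(J)$ is a nonsingular 1-space. This cannot happen for both $A$ and $B$, so we may assume that $J$ is absolutely irreducible.

Elements of order $p$ in $K_W$ have fixed spaces of dimension 6 on $V$. Other elements of order $p$ in $H$ have fixed spaces of dimension at most 4. Since $J$ is generated by elements of order $p$, we get $J^g\le K_W$.

**All other cases.** The cases $L=U_6(2)$ and $L=\Omega_8^+(2)$ are small. Otherwise $T=K_W/Z(K_W)$ is simple. We first check (2).

The order of $G_v$ divides $e|Y_U||Y_W|$. Here $Y$ denotes $SU$, $Sp$ or $O$, and $e$ is $2f$ in the unitary case and $f$ otherwise. If $a<b$, or if the factors are similar, then $|Y_U|$ divides $|Y_W|$. Put $\delta=|Y_W|/|T|$. Then (2) follows from $(e\delta^2)_r<|T|_r$, which holds by (1) and the order formulae when $b>3$. When $b=3$, use that $|Y_U|$ divides $|T|$ and that $(e\delta)_r<|T|_r$.

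Now let $a=b=2k$, with opposite types and $W$ of type $\epsilon$. It suffices that
$$(4f(q^{2k}-1))_2<\prod_{j<k}(q^{2j}-1)_2\quad\text{and}\quad(f(q^k+\epsilon))_r<|T|_r\ \text{ for odd }r\in\pi(T).$$
Both follow from (1) and lifting the exponent. The second could fail only for $r=k=3$ with $3\mid q+\epsilon$, which our choice of $W$ avoids.

By Lemma 8, there are two possibilities.

* We may assume that $K_W\le A$. Put $J=K_W$.
* $T$ is $Sp_4(q)$ with $q$ even, or $P\Omega_8^+(q)$ with $q$ odd, and the factorisation is as in (R4). Put $J=(A\cap K_W)^\infty$. The groups $A$ and $B$ cannot both preserve a quadratic extension field structure on $W$ in the first case, or both fix a nonsingular 1-space in the second. So we may assume that $J$ is $\Omega_4^-(q)$ or $\mathrm{Spin}_7(q)$, acting absolutely irreducibly.

In both cases $J^g$ is a component of $B$. Suppose that $J^g\not\le K_W$. Then it centralises $B\cap K_W$, which forces its image in $T$ to be trivial. So $J^g\le K_U$. But $V$ is a sum of absolutely irreducible $J^g$-modules of dimension $b$. Hence $a=b$, and $U$ and $W$ are similar. So $b\equiv2\pmod 4$, $J=K_W$ and $J^g=K_U$, contrary to Lemma 3(c). Thus (4) holds.

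### 3.5 Extraspecial normalisers

In class $\mathcal C_6$, the group $H\le L$ has a self-centralising elementary abelian normal subgroup $R$ of order $r^{2m}$.

Suppose that $m=1$. Then $H/R$ is $SL_2(r)$, or $Q_8$ with $r=3$. This description includes the $\mathcal C_5$ type $GU_3(2)$. Since $d^2\mid|H|$, neither $r+1$ nor $r^2$ divides $d$. So $A$ is irreducible on $R$ and contains it. Thus $O_r(A)=R$, contrary to Lemma 3(d).

Suppose that $m\ge2$. Then $H/R$ involves $T=PSp_{2m}(r)'$ or $\Omega^+_{2m}(2)$, and has order at most $2|T|$. By [KL, §4.6], $|G_v:R|$ divides $(r-1)|Sp_{2m}(r)|$ for odd $r$, and $2|Sp_{2m}(2)|$ or $|O^+_{2m}(2)|$ for $r=2$.

We may assume that $A$ covers $T$. For $T=\mathrm A_6$ this holds because $d$ is a power of 2. Otherwise it follows from Lemma 8, since $5\nmid d$ when $T=\Omega_8^+(2)$.

So $A$ is irreducible on $R$, and $A\cap R=1$ by Lemma 3(d). As $|A:A\cap B|=d$, the group $T$ has a subgroup of $r$-power index at least $r^{2m}/2$. By [Gu], the only proper prime-power indices in these groups are 27 in $PSp_4(3)$ and 8 in $\Omega_6^+(2)$. Both are too small.

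### 3.6 The remaining triality subgroups

By [K], four types remain.

**The parabolic subgroup $P_{1,3,4}$.** Let $\sigma$ be the shortest Weyl group element representing $HgH$, and let $\alpha_2$ be the central simple root. Unless $\sigma$ fixes $\alpha_2$, both $A$ and $B$ map to Borel subgroups of $H/O_p(H)$ [Ca, §2.8], contrary to Lemma 3(a).

Since $G$ preserves the arcs, $\sigma$ is fixed by the triality symmetry. So it lies in the dihedral group $W(G_2)$, and fixes a nonzero vector of the reflection plane. Hence $\sigma^2=1$, and $\to$ is symmetric, a contradiction.

**Type $GL_3^\pm(q)\times GL_1^\pm(q)$.** The case $q=2$ is small. Otherwise take a prime $r\in\pi(H)$ modulo which $q$ has order 3 or 6. All elements of order $r$ in $H$ have the same 2-dimensional fixed space. Since $r\in\pi(A)$, the element $g$ preserves this space. Then $X=\langle H,g\rangle$ is reducible, a contradiction.

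**Type $O_2^-(q^2)^2$.** For a ppd $r$ of $p^{4f}-1$, the group $G_v$ has a normal Sylow $r$-subgroup $C_x\times C_x\le H$. As $d_r<x$, the group $A$ contains the unique subgroup $C_r\times C_r$ of $H$. This contradicts Lemma 3(c). (This is the argument of [YC, Lemma 2.13].)

**$H=R.L_3(2)$ with $|R|=2^9$ and $q=p$.** Here $d\mid2^5$, and a Sylow 7-subgroup $P\le A$ has $N_H(P)=7{:}3$. Lemma 4(b) gives $d_0=1$, so $d=8$. By Lemma 3(a), $A$ and $B$ do not both have image $7{:}3$ in $L_3(2)$. So we may assume $H=AR$. As $C_R(P)=1$, the subgroup $A\cap R$ of index 8 is a maximal $P$-invariant subgroup of $R$. This contradicts Lemma 3(e).

This proves Theorem 1 for the classical groups.

## 4. The four sporadic groups

We use the known maximal subgroups and their structure. See [At], [Wi] and the sources cited there, and [DLP]. By Lemma 5 we may ignore almost simple $H$. Let $\Delta$ be the largest integer whose cube divides $|G_v|$, so that $d\mid\Delta$.

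### 4.1 $H$ has a component

Choose a component $K$ with $T=K/Z(K)$ as large as possible.

If $K$ has $t\ge2$ conjugates, then $T^t$ is $\mathrm A_6^3$, $\mathrm A_5^3$ or $L_2(11)^2$ in $\mathbb M$, or $\mathrm A_6^2$ in $\mathbb B$, or $\mathrm A_5^2$ in $Co_1$. In each case $i^{3t}\mid|H|$ forces $i\le2$, and $|T|^{3t}\nmid|H|^2$. This contradicts Lemma 7.

Otherwise $K\trianglelefteq H$, and $H/K$ has no section $T$. By Lemma 3(c), it suffices to show that $A$ or $B$ contains $K$. Inequality (2) holds except for
$$(\mathrm A_7\times(\mathrm A_5\times\mathrm A_5){:}2^2){:}2,\qquad(7^2{:}(3\times2\mathrm A_4)\times L_2(7)).2,\qquad5^2{:}4\mathrm S_4\times\mathrm S_5,$$
where $\Delta=120,84,20$ respectively. In these three cases, one of $A,B$ induces on $T$ a group of order divisible by $5,7,5$ respectively. That group meets $T$ in a subgroup of index dividing $24,12,4$, and hence contains $T$. Since $|T|\nmid d$, this factor contains $K$.

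In the other cases Lemma 8 applies. For $T=Sp_4(4)$, $\Omega_8^+(2)$ and $P\Omega_8^+(3)$ we have $5\nmid\Delta$. The only other exception to consider is $H=(L_2(11)\times M_{12}){:}2$, with $\Delta=24$. There both factors would induce $M_{11}$ on $T$, whereas $H$ induces $M_{12}.2$.

### 4.2 $H$ has no component

Now $F^*(H)=R=O_r(H)$ for a prime $r$. Bars denote images modulo $R$. After the small cases are removed, the possibilities are as follows.

* $Co_1$: $3^{1+4}{:}Sp_4(3){:}2$; $5^{1+2}{:}GL_2(5)$; $5^3{:}(4\times\mathrm A_5).2$; $5^2{:}2\mathrm A_5$; $7^2{:}(3\times2\mathrm A_4)$; and $H_1=3^{3+4}{:}2(\mathrm S_4\times\mathrm S_4)$.
* $Fi_{24}'$: $2^{11}.M_{24}$; $2^{1+12}.3U_4(3).2$; $2^{3+12}.(L_3(2)\times\mathrm A_6)$; $2^{6+8}.(\mathrm S_3\times\mathrm A_8)$; $3^7.\Omega_7(3)$; $3^{1+10}{:}U_5(2){:}2$; $3^{2+4+8}.(\mathrm A_5\times2\mathrm A_4).2$; $7^{1+2}{:}(6\times\mathrm S_3)$; $29{:}14$; and $H_2=[3^{13}].(L_3(3)\times2)$.
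* $\mathbb B$: $2^{1+22}.Co_2$; $2^{9+16}.Sp_8(2)$; $2^{2+10+20}.(M_{22}{:}2\times\mathrm S_3)$; $3^{1+8}.2^{1+6}.U_4(2).2$; $5^3.L_3(5)$; $5^{1+4}.2^{1+4}.\mathrm A_5.4$; $47{:}23$; and $H_3=3^{2+3+6}.(\mathrm S_4\times GL_2(3))$, $H_4=[2^{30}].L_5(2)$, $H_5=[2^{35}].(\mathrm S_5\times L_3(2))$.
* $\mathbb M$: $2^{1+24}.Co_1$; $2^{10+16}.\Omega_{10}^+(2)$; $2^{2+11+22}.(M_{24}\times\mathrm S_3)$; $2^{5+10+20}.(\mathrm S_3\times L_5(2))$; $2^{3+6+12+18}.(L_3(2)\times3\mathrm S_6)$; $3^{1+12}.2Suz.2$; $3^8.\Omega_8^-(3).2$; $3^{2+5+10}.(M_{11}\times2\mathrm S_4)$; $5^{1+6}{:}2J_2{:}4$; $5^{3+3}.(2\times L_3(5))$; $5^{2+2+4}{:}(\mathrm S_3\times GL_2(5))$; $5^4{:}(3\times SL_2(25)){:}2$; $7^{1+4}{:}(3\times2\mathrm S_7)$; $7^{2+1+2}{:}GL_2(7)$; $7^2{:}SL_2(7)$; $11^2{:}(5\times2\mathrm A_5)$; $13^2{:}4L_2(13).2$; $13^{1+2}{:}(3\times4\mathrm S_4)$; $41{:}40$; $59{:}29$; and $H_6=[3^{17}]{:}(L_3(3)\times SD_{16})$.

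**Step 1: $\bar A$ and $\bar B$ contain $\bar H^\infty$.** Let $T$ be a nonabelian composition factor of $H$, and suppose that neither $A$ nor $B$ covers it. The groups they induce on $T$ meet $T$ in proper subgroups whose indices $i,j$ divide $\Delta$. Moreover $ij$ divides $|\mathrm{Aut}(T)|$, and by Lemma 3(a) these subgroups have non-conjugate normalisers.

By [At], proper subgroups of index dividing $\Delta$ occur only in the following cases.

* $T$ is $M_{24}$, $M_{11}$, $J_2$ or $\mathrm A_8$, and they form one conjugacy class.
* $T$ is $\mathrm A_5$, $L_3(2)$ or $\mathrm A_7$. For the largest prime $\ell\in\pi(T)$, either all the indices are divisible by $\ell$, or all the normalisers are Sylow $\ell$-normalisers.
* $T=U_4(2)$. All the indices are divisible by 9, and by 27 unless the normaliser is $\mathrm S_6$.
* $T=\mathrm A_6$, and the subgroups are isomorphic to $\mathrm A_5$.

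Only the last case meets the conditions above. In that case $A\cap B$ induces a soluble group on $T$, so $G_{uvw}$ has no composition factor $\mathrm A_5$. However, $G_{vw}$ has a chief factor $\mathrm A_5$, on which $G_{uvw}$ and $G_{vwz}$ both induce groups of order divisible by 5. Since they factorise $G_{vw}$, one of these induced groups is insoluble. As $G_{uvw}\cong G_{vwz}$, this is a contradiction.

So one of $A,B$ covers $T$. Since $A\cong B$ and no other composition factor of $H$ involves $T$, both do. Finally, the chief factors $2^6$ and $2^4$ of $\bar H$ that occur for $R=3^{1+8}$ and $R=5^{1+4}$ are covered, because $\Delta_2=16$ and $8$ respectively.

**Step 2: the groups $H_2,H_4,H_5,H_6$.** For $H_4$, take $P\le A$ of order 31. Then $|N_L(P):N_H(P)|=3$. For $H_5$, take $P\le A$ cyclic of order 35. Then $|C_{\mathbb B}(P)|=70$ and $|N_H(P)|\ge35\cdot12$, so this index is at most 4. Both cases contradict Lemma 4(a).

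For $H_2$ and $H_6$, Step 1 gives $\bar A\cong A/O_3(A)\cong\bar B$. Neither $C_2$ nor $SD_{16}$ is a product of two isomorphic proper subgroups, so $H=AR$.

Take $P\le A$ of order 13, so that $d_0=|C_R(P):C_{A\cap R}(P)|$. We have $|C_R(P)|\equiv|R|\pmod{13}$, and the centraliser orders in [At] give $|C_R(P)|=3$ for $H_2$ and $9$ for $H_6$. For $H_2$, Lemma 4(b) gives $d_0=1$. For $H_6$ it gives $d_0\le3$. In that case $C_H(P)/P=3^2{:}SD_{16}$ lies in $C_{\mathbb M}(P)/P=L_3(3)$, so $SD_{16}$ is irreducible on $C_R(P)$. Again $d_0=1$.

Now $d$ is a power of 3, $d\equiv1\pmod{13}$, and $d^3\le\nu(H)_3\le3^{17}$. So $d=27$. As $A\cap R$ contains $C_R(P)$, it is a maximal $P$-invariant subgroup of $R$. This contradicts Lemma 3(e).

**Step 3: reduction to irreducibility.** In every other case $R$ has shape $r^{a+\dots+c}$, and $W=R/\Phi(R)$ is a faithful $\bar H$-module of order $r^c$. In each case $|W|\ge\Delta_r$ and $|R|>\Delta_r$.

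Suppose that $A$ is irreducible on $W$. Then $O_r(A)=A\cap R$. This group either covers $W$, and so equals $R$, or lies in $\Phi(R)$. In the latter case the two inequalities force $A\cap R=\Phi(R)\ne1$. Both outcomes contradict Lemma 3(d). It remains to show that $A$ or $B$ is irreducible on $W$.

**Step 4: all groups except $H_1$ and $H_3$.** Let $H$ be insoluble. If $\bar H^\infty$ is irreducible on $W$, Step 1 suffices. Otherwise $R$ is one of
$$2^{6+8},\quad2^{2+10+20},\quad2^{2+11+22},\quad2^{5+10+20},\quad3^{2+4+8},\quad3^{2+5+10},\quad5^{2+2+4}.$$
Here $W=W_1\otimes W_2$ with $\dim W_2=2$, and $\bar H^\infty$ is absolutely irreducible on $W_1$ and trivial on $W_2$. For $r\le3$, the group $H$ is transitive on the lines of $W_2$, so by Lemma 3(a) one of $A,B$ fixes no line. For $r=5$ we have $3\nmid d$, so $\bar A$ contains the normal subgroup of order 3, which fixes no line.

Let $H$ be soluble. If $\dim W=1$ there is nothing to prove. Otherwise $\bar H$ is an $r'$-subgroup of $GL_2(r)$, and $\bar A,\bar B$ have index at most 2. In each of the three cases one of them is nonabelian, hence irreducible.

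**Step 5: $H_1$ and $H_3$.** Here $G=L$, $|H|_2=2^7$ and $d_2\le4$. Suppose that both $A$ and $B$ are reducible on $W$.

We first show that a Sylow 2-subgroup of $A$ is not $C_2\times SD_{16}$. Otherwise $d_2=4$, and $B=G_{uvw}G_{vwz}$ expresses that group as a product of two isomorphic subgroups of order 8. Every group of order 8 is generated by its elements of some single order. But in $C_2\times SD_{16}$ the elements of any single order generate a proper subgroup.

For $H_3$, the module $W$ is the sum of three 2-dimensional eigenspaces of the four-group $E\trianglelefteq\mathrm S_4$. We may assume that the projection of $\bar A$ to $\mathrm S_4$ has order divisible by 3. Then $\bar A\cap E$ is $1$ or $E$. The first possibility gives the excluded Sylow subgroup, so $E\le\bar A$.

Since $\bar A$ is reducible and permutes the eigenspaces transitively, the stabiliser of an eigenspace fixes a line in it. Hence $A$ and $B$ have Sylow 2-subgroups $D_8\times C_2^2$. The Sylow subgroup $D_8\times SD_{16}$ of $H=AB$ would then be generated by involutions, which is false.

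For $H_1$, we have $\bar H=GL_2(3)\circ GL_2(3)$ acting on $\mathbb F_3^2\otimes\mathbb F_3^2$. Write $O=O_2(\bar H)=E_1\circ E_2$ with $E_i\cong Q_8$. Then $|\bar A\cap O|\ge8$, so $\bar A$ contains $Z(O)$. We may assume that a 3-element $y\in\bar A$ acts nontrivially on $E_1$.

If $E_1\not\le\bar A$, then $\bar A\cap E_1=Z(O)$, so $\bar AO/O$ has odd index in $\mathrm S_3\times\mathrm S_3$. We may then choose $y$ to centralise $E_2$, and it follows that $\bar A\cap O=E_2$. Thus $\bar A$ contains some $E_i$. Being reducible, it fixes a line in the other tensor factor. Its Sylow 2-subgroup is therefore $C_2\times SD_{16}$, which was excluded.

This completes the proofs of Theorems 1 and 2. ∎

## 5. Polynomial growth

Möller, Potočnik and Seifter [MPS] construct $k$-arc-transitive digraphs of growth degree $k+1$, and ask whether $k$ is bounded in terms of the degree. It is.

**Proposition 10.** *A connected, locally finite, $k$-arc-transitive digraph with polynomial growth of degree $n\ge2$ has $k<2n$.*

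*Proof.* By Trofimov's theorem [T, Wo], the automorphism group has a normal subgroup $N$ with finite orbits such that the group $Y$ induced on the quotient digraph is finitely generated, virtually nilpotent, and has finite vertex stabilisers. Enlarging $N$, we may assume that $Y$ has no nontrivial finite normal subgroup.

Every $k$-arc of the quotient lifts, so $Y$ is $k$-arc-transitive. The in- and out-valencies of the quotient have a common value $e$. We have $e\ge2$, since the growth is not linear. Thus $e^k$ divides $|Y_v|$.

Let $\Lambda$ be a torsion-free nilpotent normal subgroup of finite index in $Y$. The space $\Lambda^{\rm ab}\otimes\mathbb Q$ has dimension at most $n$. An element of finite order acting trivially on this space centralises $\Lambda$. The torsion elements of the centre-by-finite group $C_Y(\Lambda)$ form a finite normal subgroup of $Y$, which is trivial. Hence $Y_v$ embeds in $GL_n(\mathbb Q)$. By Minkowski's bound, every prime divides $|Y_v|$ with exponent less than $2n$. ∎
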